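# Sharp criteria for analytic 1-affineness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montagnani and Pavia gave sufficient conditions for the 1-affineness of analytic stacks, Betti stacks and rigid varieties. We prove a necessary and sufficient condition in each setting. For an analytic stack with an atlas, the condition involves only !-descent and the automorphism groups of the charts. The Betti stack of a locally compact space is 1-affine exactly when the space has locally finite cohomological dimension. A quasi-separated rigid variety is 1-affine for nuclear modules exactly when it is taut.

## 1. Introduction

All categories are ∞-categories. For an analytic stack $X$, let $D(X)$ be its category of quasi-coherent sheaves, and put
$$\mathrm{ShvCat}(X)=\lim_{S\to X,\ S\text{ affine}}\mathrm{Mod}_{D(S)}(\mathrm{Pr}^L).$$
The localization functor $\mathrm{Loc}\colon \mathrm{Mod}_{D(X)}(\mathrm{Pr}^L)\to\mathrm{ShvCat}(X)$ has a right adjoint $\Gamma(X,-)$. The stack is *1-affine* if $\mathrm{Loc}$ is an equivalence. For a rigid variety one makes the same definition using nuclear modules and affinoid open subsets.

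### Previous results

Gaitsgory [Ga] introduced the notion in algebraic geometry, and Stefanich [St] proved a version of it for stacks with quasi-affine diagonal. In analytic geometry, the strongest statements I know are those of Montagnani and Pavia [MP], who assert 1-affineness of:

* **(MP1)** an analytic stack with a universal !-cover by affines all of whose iterated fibre products are affine;
* **(MP2)** the Betti stack of a finite-dimensional compact metrizable space, and the analytic de Rham stack of a compact complex manifold;
* **(MP3)** a quasi-compact, (quasi-)separated rigid variety.

Related Künneth formulas appear in [Ke, RC, Mo]. Descent along profinite covers of finite-dimensional compact spaces is treated in [S2, Proposition II.1.1], [HM, §4.8] and [Ao, §6]. Aoki also notes that the Hilbert cube has no such cover. I know of no previous converse to (MP1)–(MP3).

### New results

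A family of !-able maps $\{Y_a\to X\}$ satisfies *!-descent* if the lower shriek functors give an equivalence
$$\operatorname{colim}D(Y_{a_0}\times_X\dots\times_XY_{a_n})\xrightarrow{\ \sim\ }D(X)$$
in $\mathrm{Pr}^L$. We call the family a *covering* if its base change to every affine $S\to X$ satisfies !-descent. An *atlas* is a covering $\{u_i\colon U_i\to X\}$ by affines. Universal !-covers are coverings, and so are all jointly surjective families of !-able maps (§2).

The automorphism group of the chart $u_i$ is
$$p_i\colon G_i=U_i\times_{X\times U_i}U_i\longrightarrow U_i ,$$
with unit section $e_i$. The tensor product gives a functor
$$\tau_i\colon D(U_i)\otimes_{D(X\times U_i)}D(U_i)\longrightarrow D(G_i).$$

Call a !-able map *proper* if, for every base change $g$ of the map or of its diagonal, $g_!\simeq g_*$ and $g_*$ commutes with base change. Maps of affines with the induced analytic structure are proper.

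**Theorem A.** *Let $X$ be an analytic stack with an atlas $\{u_i\colon U_i\to X\}$.*

1. *$X$ is 1-affine if and only if*
   * *(a) the atlas satisfies !-descent, and*
   * *(b) $e_{i!}1$ lies in the essential image of $\tau_i$ for every $i$.*

   *Condition (a) alone implies that $\mathrm{Loc}$ is fully faithful.*
2. *Suppose each $G_i$ is a disjoint union of stacks proper over $U_i$. Then $X$ is 1-affine if and only if (a) holds and each $p_{i*}$ is conservative.*
3. *Suppose that (a) holds, that each $U_i\times_XU_i$ admits a !-able monomorphism to an affine, and that each base change map $u_i^*u_{i*}1\to \mathrm{pr}_*1$ is an equivalence. Then $X$ is 1-affine.*

   *The base change hypothesis holds if the $u_i$ are suave or prim, or if the Čech nerve is affine with steady projections.*

Parts (1) and (2) do not require any fibre product $U_i\times_XU_j$ to be affine, quasi-affine or quasi-compact.

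A compact space $K$ has *finite cohomological dimension* if, for some $d$, we have $H^i(K,F)=0$ for all $i>d$ and all abelian sheaves $F$. For a profinite group we use discrete modules instead.

**Theorem B.**

1. *Let $X$ be a locally compact, locally metrizable Hausdorff space. Its Betti stack is 1-affine if and only if every point has a compact neighbourhood of finite cohomological dimension.*
2. *Let $G$ be a second countable locally profinite group. The Betti stack of $BG$ is 1-affine if and only if $G$ has a compact open subgroup of finite cohomological dimension.*
3. *The analytic de Rham stack of every complex manifold is 1-affine.*

Thus Dranishnikov's compacta of infinite covering dimension and finite cohomological dimension [Dr] are 1-affine. The Hilbert cube is not, nor is the one-point compactification of $\coprod_n[0,1]^n$. The stack $B\mathrm{GL}_n(\mathbb Q_p)$ is 1-affine although its diagonal is not affine, while $B\mathbb F_p(\!(t)\!)$ is not 1-affine.

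A quasi-separated rigid variety is *taut* if the closure of every quasi-compact open subset is quasi-compact [Hu2, Definition 5.1.2].

**Theorem C.** *A quasi-separated rigid variety is 1-affine for nuclear modules if and only if it is taut.*

The taut varieties are those that come from Hausdorff strictly analytic Berkovich spaces [Hu2, §8.3]. They include all partially proper varieties, such as analytifications of separated schemes of finite type and Drinfeld's half-spaces. There are smooth separated surfaces that are not taut (§5.4).

### Relation to (MP1)

Theorems B and C contain (MP2) and (MP3). The comparison with (MP1) needs a caveat.

The proof in [MP, §1.2] has two steps. It derives the formula $D(U)\otimes_{D(X)}D(U)\simeq D(U\times_XU)$ from formal properties of the six functors, and then deduces 1-affineness. Theorem A(1) replaces the second step by an exact criterion.

The first step cannot be formal. Take finite-dimensional compact metrizable spaces as the "affines", with $D$ the derived category of sheaves. Then $*\to BS^1$ is a smooth cover with affine Čech nerve. The formula would imply that constant sheaves generate $D(S^1)$ under colimits, which is false.

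I therefore use neither that step nor the corresponding statement of [Ke] for representable diagonals. Theorem A proves (MP1) when the $G_i$ are proper, when the charts are suave or prim, and when the projections are steady. This covers the applications made in [MP]. In the remaining case it reduces (MP1) to condition (b), and I do not know whether (b) is automatic there.

## 2. Global sections and !-descent

We use the following standard facts, with the usual cardinal cutoff. Put $\mathcal V=D(\mathrm{AnSpec}\,\mathbb Z)$.

* **(F1)** Affines are closed under finite limits, and $D$ turns their fibre products into relative tensor products. For $S$ affine, $D(S)$ is a localization of $\mathrm{Mod}_{\mathcal O(S)}(\mathcal V)$, and the diagonal of $S$ is proper. See [CS] and [MP, §2.2].
* **(F2)** The functor $S\mapsto\mathrm{Mod}_{D(S)}(\mathrm{Pr}^L)$ satisfies descent for !-covers of affines [CS].
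* **(F3)** $D$ extends to a six-functor formalism on stacks. The !-able maps are stable under composition, base change and diagonals. They are generated from the !-able maps of affines by composition, base change and three locality rules. A map is !-able if all its base changes to affines are, if it is so on a universal !-cover of its source (including a disjoint decomposition), or if it is so on a universal !-cover of its target. See [HM, Theorem 3.4.11 and its proof].
* **(F4)** Jointly surjective suave families satisfy !-descent. So does a prim map $f$ for which $f_*1$ is descendable [HM, §4.7].

Colimits and tensor products in $\mathrm{ShvCat}(X)$ are computed on each affine. Call a functor *continuous* if it preserves colimits and commutes with tensoring by objects of $\mathrm{Pr}^L$.

Call $X$ *1-compact* if $\Gamma(X,-)$ is continuous. Affines are 1-compact. Call a map $Y\to X$ *1-compact* if $Y_S=Y\times_XS$ is 1-compact for every affine $S\to X$. Conditions of this kind occur in [Ga] and in the Scholze–Stefanich theory of Gestalten. We prove what we need about them.

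**Lemma 2.1.**

1. *Let $X$ be 1-compact. Then*
$$P\otimes_{D(X)}\Gamma(X,M)\simeq\Gamma(X,\mathrm{Loc}P\otimes M).$$
*The functor $\mathrm{Loc}$ is fully faithful. Its image $\mathcal L(X)$ is the subcategory generated by $1$ under colimits and $\mathrm{Pr}^L$-tensors, and it is closed under retracts.*
2. *$X$ is 1-affine if and only if it is 1-compact and $\Gamma(X,-)$ is conservative.*
3. *If $g\colon Y\to X$ is 1-compact, then $(g_*M)(S)=\Gamma(Y_S,M)$ defines a continuous functor $\mathrm{ShvCat}(Y)\to\mathrm{ShvCat}(X)$. It satisfies base change, the projection formula, and $\Gamma(X,g_*M)=\Gamma(Y,M)$. Consequently $Y$ is 1-compact if $X$ is, and 1-compact maps compose.*
4. *If $X$ is 1-affine and $T$ is affine, then $X\times T$ is 1-affine.*

*Proof.* (1) Both sides of the formula preserve colimits in $P$ and agree on free modules. Taking $M=1$ gives full faithfulness. The rest follows because $\mathrm{Loc}$ is a continuous, fully faithful left adjoint.

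(2) An inverse of $\mathrm{Loc}$ is continuous. Conversely, a fully faithful left adjoint with conservative right adjoint is an equivalence.

(3) Let $S'\to S$ be a map of affines over $X$. By (F1) and (1),
$$\Gamma(Y_{S'},M)=\lim_{T\to Y_S}M(T\times_SS')=\Gamma\bigl(Y_S,D(S')\otimes_{D(S)}M\bigr)=D(S')\otimes_{D(S)}\Gamma(Y_S,M).$$
So $g_*M$ is a sheaf of categories. Continuity and the projection formula are checked on each $S$, using (1). Base change holds by definition. Finally $Y=\operatorname{colim}_SY_S$ as presheaves, which gives $\Gamma(X,g_*M)=\Gamma(Y,M)$.

(4) The projection $\pi\colon X\times T\to X$ is 1-compact. The functor $\pi_*$ is conservative, since every affine over $X\times T$ maps to one of the form $S\times T$. Now apply (2) and (3). ∎

For a 1-compact map $g\colon Y\to X$, write $[Y]=g_*1$. Then
$$[Y]\otimes M=g_*g^*M,\qquad [Y]\otimes[Y']=[Y\times_XY'],\qquad\Gamma(X,[Y])=D(Y).$$

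**Lemma 2.2.** *Let $\{Y_a\to X\}$ be a covering by 1-compact maps with 1-compact sources. Then $X$ is 1-compact if and only if the covering satisfies !-descent.*

*Proof.* Write $Y_\bullet$ for the diagram of iterated fibre products. Being a covering means that the lower shriek functors give
$$\operatorname{colim}\,[Y_\bullet]\simeq1\quad\text{in }\mathrm{ShvCat}(X).\tag{2.1}$$
If $X$ is 1-compact, applying $\Gamma$ gives !-descent.

Conversely, the $Y_\bullet$ are 1-compact, so the functor
$$\Gamma_!(M)=\operatorname{colim}\Gamma(X,M\otimes[Y_\bullet])=\operatorname{colim}\Gamma(Y_\bullet,M)$$
is continuous. The lax monoidal structure of $\Gamma$ gives natural maps
$$\Gamma(X,M)\otimes_{D(X)}\operatorname{colim}D(Y_\bullet)\longrightarrow\Gamma_!(M)\longrightarrow\Gamma(X,M),$$
compatible with $\mathrm{Pr}^L$-tensors. Under !-descent their composite is an equivalence. Hence $\Gamma(X,-)$ is a retract of $\Gamma_!$, and so is continuous. ∎

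**Lemma 2.3.** *Every !-able map is 1-compact.*

*Proof.* We induct over the construction in (F3). The property holds for maps of affines. It is stable under composition and base change, and it is tested on affines over the target. For locality on the source, base change to an affine and apply Lemma 2.2. Locality on the target reduces to locality on the source by pulling back the cover. ∎

We record three consequences.

First, (2.1) holds for every covering. Tensoring it with $M$ shows that pullback along a covering is conservative on $\mathrm{ShvCat}$.

Second, a jointly surjective family of !-able maps is a covering. Indeed, by (F2) we may check (2.1) on affines over which some member of the family has a section, and there it is automatic.

Third, $Y\mapsto[Y]$ is a symmetric monoidal functor on correspondences of !-able $X$-stacks. So the usual calculus of kernels applies [HM, §4.1; RC, §2.1]. The object $[Y]$ is self-dual, and its category of endomorphisms is $D(Y\times_XY)$. Composition is convolution, and the identity is $\Delta_!1$.

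## 3. Proof of Theorem A

By Lemmas 2.2 and 2.3, condition (a) is equivalent to 1-compactness of $X$. By Lemma 2.1 it is necessary for 1-affineness, and it makes $\mathrm{Loc}$ fully faithful. We assume (a) from now on.

### 3.1. Two reductions

**Lemma 3.1.** *If $[U_i]\in\mathcal L(X)$ for all $i$, then $X$ is 1-affine.*

*Proof.* The functor $u_{i*}$ is continuous and sends $1$ into $\mathcal L(X)$. It therefore sends all of $\mathrm{ShvCat}(U_i)=\mathcal L(U_i)$ into $\mathcal L(X)$. By (2.1), every $M$ is the colimit of the objects $[U_{i_0}]\otimes\dots\otimes[U_{i_n}]\otimes M$. Each of these lies in the image of $u_{i_0*}$. Hence $\mathrm{Loc}$ is essentially surjective. ∎

Let $Z$ be any 1-compact stack and $Y\to Z$ a !-able map. Put $N=[Y]$ and $N'=\mathrm{Loc}\,\Gamma(Z,N)$, and let $c\colon N'\to N$ be the counit. Write $\mathrm{Fun}$ for morphism categories in $\mathrm{ShvCat}(Z)$.

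By self-duality of $N$ and Lemma 2.1(1), the functor $c\circ-\colon\mathrm{Fun}(N,N')\to\mathrm{Fun}(N,N)$ is the external product
$$D(Y)\otimes_{D(Z)}D(Y)\longrightarrow D(Y\times_ZY).\tag{3.1}$$

**Lemma 3.2.** *If $\Delta_!1$ lies in the essential image of (3.1), then $[Y]\in\mathcal L(Z)$. If $[Y]\in\mathcal L(Z)$, then (3.1) is an equivalence.*

*Proof.* In the first case $c$ has a section, so $N$ is a retract of $N'$. In the second case $c$ is an equivalence. ∎

### 3.2. Part (1)

Fix a chart $u\colon U\to X$ and drop the index. Put $Z=X\times U$, which is 1-compact, and let $\pi\colon Z\to X$ be the projection. The graph $\gamma\colon U\to Z$ is !-able, being the composite of the diagonal of $U$ and a base change of $u$. For $\gamma$, the functor (3.1) is $\tau$, and $\Delta_!1=e_!1$.

If $X$ is 1-affine, then so is $Z$, and $\tau$ is an equivalence by Lemma 3.2.

Conversely, (b) gives $\gamma_*1\in\mathcal L(Z)$. The functor $\pi_*$ is continuous, and
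$$\pi_*1=\mathrm{Loc}\bigl(D(X)\otimes_{\mathcal V}D(U)\bigr).$$
So $\pi_*$ carries $\mathcal L(Z)$ into $\mathcal L(X)$. Hence $u_*1=\pi_*\gamma_*1$ lies in $\mathcal L(X)$, and Lemma 3.1 applies. ∎

### 3.3. Part (2)

The functor $\tau$ is not known to be fully faithful in advance, so its image need not be closed under colimits. The next lemma lifts one particular colimit. It adapts the familiar construction of an Adams tower by pushout products.

**Lemma 3.3.** *Let $c\colon N'\to N$ be as in §3.1. Let $a\colon N\to N'$ be a morphism, and let $\alpha\colon ca\to\mathrm{id}_N$ be a transformation with cofibre $Q$. Put*
$$Q^\infty=\operatorname{colim}(Q\to Q^2\to\cdots),$$
*where $Q^n\to Q^{n+1}$ is $Q^n$ applied to $\mathrm{id}\to Q$. If $Q^\infty=0$, then $c$ has a section.*

*Proof.* The functor $\Gamma(c)$ is an equivalence and $N'\in\mathcal L(Z)$. So composition with $c$ gives an equivalence
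$$\mathrm{Fun}(N',N')\simeq\mathrm{Fun}(N',N).\tag{3.2}$$

We construct morphisms $a_n\colon N\to N'$ and transformations $\alpha_n\colon ca_n\to\mathrm{id}$ with cofibre $Q^n$, starting from $(a_1,\alpha_1)=(a,\alpha)$. By (3.2), the transformation $\alpha_nc\colon ca_nc\to c$ has the form $c\beta$ for some $\beta\colon a_nc\to\mathrm{id}_{N'}$. Define $a_{n+1}$ as the pushout of
$$a_n\xleftarrow{\ a_n\alpha\ }a_nca\xrightarrow{\ \beta a\ }a .$$

Composition preserves colimits in both variables. Therefore $ca_{n+1}$ is the source of the pushout product of $\alpha_n$ and $\alpha$. Let $\alpha_{n+1}$ be this pushout product. Its cofibre is $Q^nQ$, and the map $a_n\to a_{n+1}$ induces the stated map on cofibres.

Hence $c\circ\operatorname{colim}a_n\to\mathrm{id}_N$ has cofibre $Q^\infty=0$. ∎

We now prove (2). The functor $p_*$ is conservative exactly when $p^*D(U)$ generates $D(G)$ under colimits.

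Suppose $X$ is 1-affine. Then $\tau$ is an equivalence. Its source is generated by the objects $V\boxtimes V'$, and these map to $p^*(V\otimes V')$. So $p_*$ is conservative.

Conversely, assume $p_*$ is conservative, and write $G=\coprod G^\lambda$ with each $G^\lambda$ proper over $U$. The section $e$ is a base change of the diagonal of $p$. So $e_!\simeq e_*$, and $e_*$ commutes with base change.

Apply Lemma 3.3 to $\gamma\colon U\to Z$. Let $a$ correspond to $1\boxtimes1$, so that $ca$ has kernel $1_G$. Let $\alpha$ correspond to the unit map $1_G\to e_*1\simeq e_!1$. We must show that $Q^\infty=0$.

Evaluate $N$ on the affine $\gamma\colon U\to Z$, which gives $D(G)$. An endomorphism of $N$ with kernel $K\in D(G)$ acts on it by
$$F\longmapsto F*K=\mu_!(F\boxtimes K),$$
where $\mu$ is the group law. Since $e_!1*K=K$, it suffices to show that $Q^\infty$ acts by zero.

Let $F_\lambda$ be the direct summand of $1_G$ supported on $G^\lambda$. By the shear isomorphism, the multiplication $\mu_\lambda\colon G^\lambda\times_UG\to G$ is a base change of $G^\lambda\to U$. Thus, naturally in $K$,
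$$F_\lambda*K\simeq\mu_{\lambda*}\mathrm{pr}_2^*K .$$
Under this identification $F_\lambda*\alpha$ becomes the map of algebras
$$\mu_{\lambda*}1\longrightarrow\mu_{\lambda*}(\mathrm{id}\times e)_*1=F_\lambda .$$
The unit $1_G\to F_\lambda$ is a split epimorphism and factors through this map. So $F_\lambda*\alpha$ is a split epimorphism, and $F_\lambda\to Q(F_\lambda)$ is null.

It follows that every transition map $Q^n(F_\lambda)\to Q^{n+1}(F_\lambda)$ is null. Hence $Q^\infty(F_\lambda)=0$. The objects $F_\lambda\otimes p^*V$ generate $D(G)$, and $Q^\infty$ is $D(U)$-linear and preserves colimits. So $Q^\infty=0$.

Thus $c$ has a section, which is condition (b). ∎

### 3.4. Part (3)

Put $R=U\times_XU$, and let $j\colon R\to W$ be a !-able monomorphism to an affine. Base change gives $j^*j_!\simeq\mathrm{id}$. Together with (F1), this shows that
$$\mathrm{Mod}_{\mathcal O(W)}(\mathcal V)\to D(W)\to D(R)$$
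is essentially surjective. This composite factors through
$$\mathrm{Mod}_{\mathrm{pr}_*1}(D(U))\simeq\mathrm{Mod}_{u_*1}(D(X))\otimes_{D(X)}D(U),$$
where the equivalence is the base change hypothesis. It therefore factors through $D(U)\otimes_{D(X)}D(U)$. So (3.1) is essentially surjective for $u$, and Lemmas 3.2 and 3.1 apply.

For suave or prim $u$, the base change hypothesis is standard [HM, §4.5].

A map of affines is *steady* if pushforward commutes with base change along it [S1, Lecture XII]. Applying $\mathrm{Fun}(-,1)$ to (2.1) gives
$$D(X)=\lim D(U_\bullet),\qquad D(U)=\lim D(U\times_XU_\bullet),$$
with limits along pullbacks. If the Čech nerve is affine with steady projections, the termwise pushforwards commute with the face maps. They therefore compute $u_*$, which gives the hypothesis. ∎

## 4. Proof of Theorem B

We identify a light condensed anima with its Betti stack. The Betti functor preserves colimits and finite limits, and $D(S)=\mathrm{Mod}_{C(S,\mathbb Z)}(\mathcal V)$ for a light profinite set $S$ [S2; MP, §3.1]. Maps of light profinite sets give proper maps of affines, and the corresponding ring maps are flat.

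### 4.1. The compact case

We treat two situations together.

* $\mathcal K$ is a compact metrizable space, and $f\colon S\to\mathcal K$ is a surjection from a light profinite set. A *neighbourhood* means a compact neighbourhood.
* $\mathcal K=BK$ for a light profinite group $K$, and $f\colon S=*\to BK$. A *neighbourhood* of the base point means $BK'$ for an open subgroup $K'$.

In both cases the Čech nerve $S_\bullet$ consists of light profinite sets, and $f$ is prim. Put
$$\mathcal C=D(\mathcal K)=\lim D(S_\bullet),\qquad A=f_*1,\qquad I=\mathrm{fib}(1\to A)=(A/1)[-1].$$
By flatness, $\mathcal C$ has a t-structure for which the pullbacks to the $S_m$ are t-exact. Ordinary sheaves, respectively discrete modules, define objects of $\mathcal C$ by pullback to $S_\bullet$. Their cohomology in $\mathcal C$ is the usual one, by cohomological descent. We use the standard identity [MNN, Proposition 2.14]
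$$\mathrm{Tot}_{n-1}(A^{\otimes\bullet+1})\simeq\mathrm{cofib}(I^{\otimes n}\to1).\tag{4.1}$$

The next lemma is essentially known; compare [S2, Proposition II.1.1].

**Lemma 4.1.** *If $\mathcal K$ has finite cohomological dimension, then it is 1-compact.*

*Proof.* By (F4) and Lemma 2.2, it suffices to show that $I^{\otimes n}\to1$ is null for some $n$. The ordinary sheaf $A/\mathbb Z$ has torsion-free stalks. So this map comes from a class in the ordinary group $\mathrm{Ext}^n((A/\mathbb Z)^{\otimes n},\mathbb Z)$. Let $d$ bound the cohomological dimension.

For a group, $(A/\mathbb Z)^{\otimes n}$ is a countable increasing union of $K$-stable lattices $M$. We have $\mathrm{Ext}^i(M,\mathbb Z)=H^i(K,M^\vee)$. So the class vanishes for $n>d+1$.

For a space, each open set $V$ has a countable compact exhaustion, so $H^i(V,-)=0$ for $i>d+1$. It follows that $\mathbb Z_L$ and $(\mathbb Z/p)_L$ have projective dimension at most $d+3$ for every locally closed $L$.

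Every nonzero sheaf contains a nonzero sheaf of one of these forms. If some stalk has torsion, use a nonzero local section killed by a prime. Otherwise use any nonzero local section. Hence every sheaf is a transfinite extension of such sheaves, and by the Auslander–Eklof lemma it has projective dimension at most $d+3$. So the class vanishes for $n>d+3$. ∎

**Lemma 4.2.** *If $\mathcal K$ is 1-compact, then every point $x$ has a neighbourhood of finite cohomological dimension.*

*Proof.* In $\mathrm{ShvCat}(\mathcal K)$, the forgetful functors exhibit $1$ as the colimit of $\mathrm{Mod}_{A^{\otimes\bullet+1}}(1)$, because this diagram splits after pullback to $S$. Applying $\Gamma$ gives
$$\mathcal C=\operatorname{colim}\mathrm{Mod}_{A^{\otimes\bullet+1}}(\mathcal C).$$
For any colimit in $\mathrm{Pr}^L$, with structure functors $\iota_j$ and right adjoints $\iota_j^R$, one has
$$\operatorname{colim}\iota_j\iota_j^R\simeq\mathrm{id}.\tag{4.2}$$
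Hence $1=\operatorname{colim}\underline{\mathrm{Hom}}(A^{\otimes\bullet+1},1)$. By (4.1), this says
$$\operatorname{colim}_nE_n=0,\qquad\text{where }E_n=\underline{\mathrm{Hom}}(I^{\otimes n},1).$$
The unit of $\mathcal V$ is compact. So for some $n$, the canonical section $1\to E_n$ vanishes at $x$.

We now spread out this vanishing. Let $\mathcal K_j$ run through the neighbourhoods of $x$. For $F\in\mathcal C$,
$$R\Gamma(\mathcal K_j,F)=\mathrm{Tot}\Bigl(C(S_\bullet\times_{\mathcal K}\mathcal K_j,\mathbb Z)\otimes_{C(S_\bullet,\mathbb Z)}R\Gamma(S_\bullet,F)\Bigr),$$
and the same formula holds with $x$ in place of $\mathcal K_j$. If $F$ is cohomologically bounded below, the totalization commutes with the filtered colimit over $j$. Then
$$\operatorname{colim}_jR\Gamma(\mathcal K_j,F)=R\Gamma(x,F).$$
This applies to $E_n$, which lies in cohomological degrees $\ge-n$. So the section vanishes on some $\mathcal K_j$. Consequently $I^{\otimes n}\to1$ is null on $\mathcal K_j$.

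By (4.1), every ordinary sheaf $F$ on $\mathcal K_j$ is now a retract of $\mathrm{Tot}_{n-1}(A^{\otimes\bullet+1}\otimes F)$. The cohomology of each $A^{\otimes m+1}\otimes F$ is that of a sheaf on a profinite set, so it lies in degree $0$. Therefore $H^i(\mathcal K_j,F)=0$ for $i\ge n$. ∎

### 4.2. The general case

Locally on their targets, all maps below are disjoint unions of maps of light profinite sets. They are therefore !-able.

(1) Choose compact metrizable subsets $K_i\subset X$ whose interiors $V_i$ cover $X$, and surjections $S_i\to K_i$ from light profinite sets. The maps $S_i\to X$ form an atlas with trivial automorphism groups. By Theorem A(2), $X$ is 1-affine if and only if it is 1-compact.

If $X$ is 1-compact, then so is each $K_i$, by Lemmas 2.1 and 2.3. Lemma 4.2 gives the required neighbourhoods.

Conversely, choose the $K_i$ of finite cohomological dimension. They are 1-compact by Lemma 4.1, and hence so are the $V_i$. The open cover $\{V_i\to X\}$ satisfies !-descent by (F4). So $X$ is 1-compact by Lemma 2.2.

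(2) The atlas $*\to BG$ has automorphism group $G$. This is a disjoint union of profinite sets, hence of proper affines, and its pushforward functor is conservative. By Theorem A(2), $BG$ is 1-affine if and only if it is 1-compact.

For a compact open subgroup $K$, the map $BK\to BG$ is an étale surjection. So $BG$ is 1-compact if and only if $BK$ is. Now apply Lemmas 4.1 and 4.2.

(3) By the analytic Riemann–Hilbert isomorphism [S2, Theorem II.3.1], $X_{\mathrm{dR}}^{\mathrm{an}}$ is the product of the Betti stack of $X$ with the affine base over $\mathbb C$. Apply (1) and Lemma 2.1(4). ∎

## 5. Proof of Theorem C

Let $k$ be a complete non-archimedean field with pseudo-uniformizer $\varpi$. We view rigid varieties as adic spaces. We use the following facts [An; Mi; MP, §3.2].

* $\mathrm{Nuc}(k)$ is a full subcategory of the derived category of solid $k$-modules, closed under colimits and tensor products, with compact unit. It contains the Banach spaces of countable type, on which $\otimes$ is the completed tensor product.
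* $\mathrm{Nuc}(\mathrm{Spa}\,A)=\mathrm{Mod}_A(\mathrm{Nuc}(k))$, and $\mathrm{Nuc}$ satisfies descent for open covers.
* $\mathcal O(V_1)\otimes_{\mathcal O(V)}\mathcal O(V_2)=\mathcal O(V_1\cap V_2)$ for affinoid opens $V_1,V_2$ of an affinoid $V$.

### 5.1. Preliminaries

Let $X$ be quasi-separated and put $\mathcal C=\mathrm{Nuc}(X)$. Let $j\colon W\to X$ be a *retrocompact* open subset, meaning that $j$ is quasi-compact.

Over each affinoid, $j_*$ is a finite Čech limit of forgetful functors. So it is fully faithful, preserves colimits, commutes with restriction to opens, and satisfies the projection formula. Put $O_W=j_*1$ and $I_W=\mathrm{fib}(1\to O_W)$. Then $O_W$ is an idempotent algebra, and
$$\mathrm{Nuc}(W)=\mathrm{Mod}_{O_W}(\mathcal C),\qquad O_W\otimes O_{W'}=O_{W\cap W'},\qquad I_W\otimes I_{W'}=I_{W\cup W'}.$$

For a $\mathcal C$-module $M$, put $M_W=M\otimes_{\mathcal C}\mathrm{Nuc}(W)$. This is the full subcategory of $M$ killed by $I_W$, so $M\mapsto M_W$ preserves limits. Moreover
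$$M_{W\cup W'}\simeq M_W\times_{M_{W\cap W'}}M_{W'},$$
the inverse being given by the fibre product in $M$.

These two facts give Mayer–Vietoris descent for $U\mapsto\mathrm{Mod}_{\mathrm{Nuc}(U)}(\mathrm{Pr}^L)$ on quasi-compact opens. Induction over finite affinoid covers, first for separated $U$ and then in general, shows that each quasi-compact open $U$ is 1-affine. Hence
$$\mathrm{ShvCat}(X)=\lim_{U\text{ quasi-compact open}}\mathrm{Mod}_{\mathrm{Nuc}(U)}(\mathrm{Pr}^L).$$
The counit $\mathrm{Loc}\,\Gamma\to\mathrm{id}$ is an equivalence, because
$$\bigl(\lim_UM(U)\bigr)_{U_0}=\lim_UM(U\cap U_0)=M(U_0).$$
So $X$ is 1-affine if and only if $\mathrm{Loc}$ detects equivalences.

### 5.2. Taut implies 1-affine

Let $\mathcal W$ be the set of retrocompact opens $W$ such that $W\cup U'=X$ for some quasi-compact open $U'$. It is closed under finite intersections.

Every quasi-compact open $U$ is disjoint from some $W\in\mathcal W$. To see this, use tautness to choose a quasi-compact open $U'\supset\overline U$. The set $\overline{U'}\setminus U'$ is quasi-compact and misses $\overline U$. Choose a quasi-compact open $W_0$ containing it and missing $\overline U$. Put
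$$W=(X\setminus\overline{U'})\cup W_0=(X\setminus U')\cup W_0 .$$
The first description shows that $W$ is open, and the second that it is retrocompact. Also $W\cap U=\varnothing$ and $W\cup U'=X$.

It follows that $\operatorname{colim}_{W\in\mathcal W}I_W=1$ as $W$ shrinks, since this can be checked on each $U$.

Let $F\colon M\to M'$ be a $\mathcal C$-linear functor inducing equivalences $M_U\simeq M'_U$ for all quasi-compact $U$. If $W\cup U'=X$, then $I_W\otimes I_{U'}=0$. So $I_W\otimes m$ lies in $M_{U'}$ for every $m\in M$. We have
$$\mathrm{Map}(m_1,m_2)=\lim_W\mathrm{Map}(I_W\otimes m_1,m_2)=\lim_W\mathrm{Map}(I_W\otimes m_1,I_W\otimes m_2),$$
and likewise in $M'$. Hence $F$ is fully faithful. Every $m'\in M'$ is the colimit of the objects $I_W\otimes m'$, which lie in the image of $F$. So $F$ is an equivalence. ∎

### 5.3. 1-affine implies taut

The analytic input is the following lemma.

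**Lemma 5.1.** *Let $A$ be an affinoid algebra, and let $x_1,x_2,\dots$ be classical points of $\mathrm{Spa}\,A$. Let $y\in\mathrm{Nuc}(A)$ be the Banach $c_0$-sum of the residue fields $k(x_n)$.*

1. *If $f\in A$ and $|f(x_n)|<1$ for all $n$, then $y$ vanishes on $\{|f|\ge1\}$.*
2. *Let $g\in A$ satisfy $\sup_n|g(x_n)|=1$. Let $E\in\mathrm{Nuc}(A)$ admit maps $\eta\colon A\to E$ and $E\otimes_Ay\to y$ whose composite $y\to E\otimes_A y\to y$ is the identity. Then $E$ does not vanish on $\{|g|\ge1\}$.*

*Proof.* The restriction of any $z\in\mathrm{Nuc}(A)$ to $\{|h|\ge1\}$ is the cofibre of $1-hT$ on $z\otimes_kk\langle T\rangle$.

(1) The module $y\otimes_kk\langle T\rangle$ is the $c_0$-sum of the spaces $k(x_n)\langle T\rangle$. On each of these, $1-f(x_n)T$ is a bijective isometry.

(2) Suppose $E$ vanishes on $\{|g|\ge1\}$. Then there is a map $s\colon k\to E\otimes_kk\langle T\rangle$ with $(1-gT)s=\eta\otimes1$. Through the action of $E$ on $y$, it gives a continuous map
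$$\sigma\colon y\to y\otimes_kk\langle T\rangle,\qquad(1-gT)\sigma(v)=v .$$
Necessarily $\sigma(v)=\sum_jg^jv\,T^j$.

For a null sequence $\lambda$ in $k^\times$, let $B_\lambda$ be the Banach space with orthonormal basis $\lambda_jT^j$. As a condensed module, $k\langle T\rangle$ is the filtered union of the $B_\lambda$. Indeed, for a continuous map from a profinite set, the supremum norms $r_j$ of the coefficients tend to $0$, and we can choose $\lambda$ with $r_j/|\lambda_j|\to0$.

The unit is compact, so $s$ factors through some $E\otimes_kB_\lambda$. Hence $\sigma$ factors through a bounded map $y\to y\otimes_kB_\lambda$. So there is a constant $C$ with
$$\|g^jv\|\le C\,|\lambda_j|\,\|v\|\qquad\text{for all }j\text{ and }v .$$
Take $v=1\in k(x_n)$ and pass to the supremum over $n$. This gives $1\le C|\lambda_j|$ for all $j$, contradicting $\lambda_j\to0$. ∎

Now suppose $X$ is 1-affine, and let $U_0$ be an affinoid open. We show that $\overline{U_0}$ lies in a quasi-compact open set. This proves that $X$ is taut.

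**Step 1: choice of the open set.** Consider the $\mathcal C$-linear inclusions $\mathcal C_U\subset\mathcal C$ for quasi-compact opens $U$. The functor $\operatorname{colim}_U\mathcal C_U\to\mathcal C$ becomes an equivalence on each affinoid, where the diagram is eventually constant. By 1-affineness it is an equivalence.

By (4.2), $1=\operatorname{colim}_U\underline{\mathrm{Hom}}(O_U,1)$. Therefore
$$\operatorname{colim}_UE_U=0,\qquad\text{where }E_U=\underline{\mathrm{Hom}}(I_U,1)=\underline{\mathrm{End}}(I_U).$$
The unit of $\mathrm{Nuc}(U_0)$ is compact. So for some $U$, the unit map of the algebra $E_U|_{U_0}$ is null, and hence
$$E_U|_{U_0}=0.\tag{5.1}$$
We claim that $\overline{U_0}\subset U$. Suppose instead that there is a point $x\in\overline{U_0}\setminus U$.

**Step 2: local equations.** There is an affinoid neighbourhood $V=\mathrm{Spa}\,A$ of $x$ such that
$$U\cap V=\bigcup_i\{|f_i|\ge1\},\qquad U_0\cap V=\bigcup_l\{|g_l|\ge1\},$$
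for finitely many power-bounded elements $f_i,g_l\in A$.

To construct it, start with any affinoid neighbourhood. Both intersections are finite unions of rational subsets $\{|a_1|,\dots,|a_r|\le|a_0|\}$, where $a_0,\dots,a_r$ generate the unit ideal. For such a subset, choose $b$ among $a_0,\dots,a_r$ with maximal value at $x$. On the rational neighbourhood of $x$ where all $|a_m|\le|b|$, the subset becomes $\{|a_0/b|\ge1\}$. Intersect these finitely many neighbourhoods.

**Step 3: the contradiction.** The point $x$ lies in the closure of $\{|g|\ge1\}$ for some $g=g_l$. The open set $\{|g^n|\le|\varpi|\}$ misses $\{|g|\ge1\}$, so it does not contain $x$. Hence $x$ lies in the rational subset $V_n=\{|g^n|\ge|\varpi|\}$, and $V_n\not\subset U$.

Inclusions of quasi-compact opens are detected on classical points [Hu1, §4]. So we may choose a classical point $x_n\in V_n\setminus U$ for each $n\ge1$. Then
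$$|f_i(x_n)|<1\ \text{ for all }i,n,\qquad\sup_n|g(x_n)|=1 .$$

Form $y$ as in Lemma 5.1. By part (1) of that lemma, $y$ vanishes on $U\cap V$, so $y=I_U|_V\otimes y$. The evaluation map $E_U\otimes I_U\to1$ therefore induces a map $E_U|_V\otimes y\to y$, on which the unit of $E_U$ acts as the identity.

By part (2), $E_U$ does not vanish on $\{|g|\ge1\}\subset U_0$. This contradicts (5.1). ∎

### 5.4. A smooth separated surface that is not 1-affine

Consider the fan in $\mathbb Z^2$ consisting of the origin and the rays through $(1,n)$ for $n\ge0$. Let $X$ be the generic fibre of the associated formal toric scheme over $k^\circ$. It is smooth and separated, and it has one affinoid chart for each ray. Distinct charts meet exactly in $U_0=\{|T_1|=|T_2|=1\}$.

Each boundary divisor of the special fibre gives a rank-two specialization of the Gauss point of $U_0$, which lies only in the corresponding chart. So $\overline{U_0}$ is not quasi-compact, and $X$ is not 1-affine by Theorem C.
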